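\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\BK}{\mathrm{BK}}
\newcommand{\BKR}{\mathrm{BKR}}
\newcommand{\del}{\mathrm{del}}
\newcommand{\ii}{\mathrm{i}}

\title{Evacuation words and file-toggling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We use piecewise-linear toggles to decide which reduced words, read as
products of Bender--Knuth involutions, act as Sch\"utzenberger evacuation.
Toggling a file exchanges two entries of the content of a tableau, and this
lets us pass from a word to its subnetworks. We prove two conjectures of
Frieden, Pylyavskyy and Rybnikov, previously checked for at most five
letters. On tableaux of all shapes, the evacuation words form a single
commutation class; indeed, distinct commutation classes always act
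differently. On rectangular tableaux, the evacuation words are exactly the
words adapted to an orientation of the Dynkin diagram, and any one rectangle
outside a trivial list already forces this. These are also the words that
avoid Warrington's four non-convex patterns, and we count them by an explicit
formula, answering a question of Meng. A third conjecture of the same authors
describes the group generated by file-toggles on rectangles. We prove that one
only for at most five letters; for five letters the group is an extension of
the affine symmetric group.
\end{abstract}

\section{Background}
\label{sec:background}

We take for granted the basic theory of Young tableaux, for which see Ch.~7
of~\cite{EC2}. Fix $n\ge3$ and put $N=\binom n2$. All tableaux are
semistandard with entries, or \emph{letters}, in $[n]$. We write
$t_1,\dots,t_{n-1}$ for the Bender--Knuth involutions, whose definition is
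recalled in section~\ref{sec:PL}. The group they generate when acting on
tableaux of all shapes is the \emph{Berenstein--Kirillov group} $\BK_n$.
Restricting to rectangular shapes gives a quotient $\BKR_n$.

A \emph{word} is a sequence $w=i_1i_2\cdots i_r$ of elements of $[n-1]$, and
we put $t_w=t_{i_r}\circ\cdots\circ t_{i_1}$. Two words are in the same
\emph{commutation class} if they are related by moves $ij\leftrightarrow ji$
with $|i-j|>1$. Such moves do not change $t_w$.

We picture $w$ as a network of $n$ \emph{wires}, each named by its starting
position, in which the symbol $i$ crosses the wires currently in positions $i$
and $i+1$. The final positions give the \emph{permutation} of $w$. The word is
\emph{reduced} if no two wires cross twice. It is a reduced word for the
longest permutation $w_0$ if every two wires cross exactly once. For
$A\subseteq[n]$, the \emph{subnetwork} $w|_A$ is the word obtained by erasing
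the wires outside $A$. For example, with $n=4$, the word $w=123212$ crosses
the pairs of wires $12,13,14,34,24,23$ in that order, so
$w|_{\{1,2,3\}}=121$ and $w|_{\{2,3,4\}}=212$.

Kirillov and Berenstein~\cite{KB} showed that evacuation is the involution
$q=t_{w^\circ}$, where
\[
w^\circ=(1)(2\,1)(3\,2\,1)\cdots(n{-}1\,\cdots\,2\,1).
\]
Following Frieden, Pylyavskyy and Rybnikov~\cite{FPR}, we call a reduced word
$w$ for $w_0$ an \emph{evacuation word} for a family of shapes if $t_w=q$ on
all tableaux of those shapes.\footnote{In~\cite{FPR} words are composed in the
opposite order. This replaces $t_w$ by its inverse, so it does not affect the
condition $t_w=q$.}

Let $\Omega$ be an orientation of the path with vertices $1,\dots,n-1$. To
\emph{flip} a source is to reverse the edges at it. A word is \emph{adapted}
to $\Omega$ if, starting from $\Omega$, its symbols can be flipped one after
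another. We use two standard facts~\cite{Lusztig,Bedard}.
\begin{itemize}
\item[(A1)] The reduced words for $w_0$ adapted to $\Omega$ form one nonempty
commutation class, and the $2^{n-2}$ orientations give distinct classes.
\item[(A2)] The flips along such a word carry $\Omega$ to its mirror image
$\Omega^*$ under $j\mapsto n-j$.
\end{itemize}
The word $w^\circ$ is adapted to $1\to2\to\cdots\to n-1$. We call a word
simply \emph{adapted} if it is adapted to some orientation.

Theorem~1.1 of~\cite{FPR}, which has a precursor in the work of Garver,
Patrias and Thomas~\cite{GPT}, says that \emph{every adapted reduced word for
$w_0$ is an evacuation word for all rectangles}. Conjectures~1.3, 1.4 and~1.8
of~\cite{FPR} are the following.
\begin{itemize}
\item[(C1)] The evacuation words for all shapes are exactly the words in the
commutation class of $w^\circ$.
\item[(C2)] The evacuation words for all rectangles are exactly the adapted
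reduced words for $w_0$.
\item[(C3)] $\BKR_n$ is the quotient of $\BK_n$ by the \emph{reversal
relations} $qt_iq=t_{n-i}$ ($1\le i\le n-1$).
\end{itemize}
The first two were verified there by computer for $n\le5$. We prove them for
all $n$ in sections~\ref{sec:three} and~\ref{sec:four}. We prove (C3) for
$n\le5$ in section~\ref{sec:five}, and leave it open for $n\ge6$.

A reduced word for $w_0$ is \emph{$X$-avoiding} if none of its four-wire
subnetworks lies in
\[
X=\{123212,\ 321232,\ 212321,\ 232123\}.
\]
Warrington~\cite{Warrington} studied these four words, which correspond to
four points in the plane that are not in convex position. Meng~\cite{Meng}
asked for the number of $X$-avoiding words. In~\cite{FPR} it is shown that
adapted words are $X$-avoiding, and it is noted that the two counts agree on
the known values $2,\ 12,\ 328,\ 54520,\ 68641152$. We prove the converse in
section~\ref{sec:four} and give a formula in section~\ref{sec:count}.

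\section{Toggling on patterns}
\label{sec:PL}

A \emph{pattern} is a list $\lambda^0=0,\lambda^1,\dots,\lambda^n$ of
\emph{rows}, each a sequence of nonnegative reals, such that
\[
\lambda^i_j\ \ge\ \lambda^{i-1}_j\ \ge\ \lambda^i_{j+1}
\qquad(1\le i\le n,\ j\ge1).
\]
We omit trailing zeros, and write $|\lambda^i|$ for the sum of a row. The
\emph{shape} of the pattern is $\lambda^n$, and its \emph{content} is the
sequence $\mu_i=|\lambda^i|-|\lambda^{i-1}|$. Integer patterns are the same as
tableaux, with $\lambda^i$ the shape filled by the letters $1,\dots,i$.

Let $1\le i<n$. If all other entries are held fixed, then $\lambda^i_j$ may
range over the interval $[L_j,R_j]$, where
\begin{equation}
\label{eq:LR}
L_j=\max(\lambda^{i+1}_{j+1},\lambda^{i-1}_j),\qquad
R_j=\min(\lambda^{i+1}_j,\lambda^{i-1}_{j-1}),
\end{equation}
and $\lambda^{i-1}_0=\infty$. The piecewise-linear \emph{toggle} of Einstein
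and Propp~\cite{EP} reflects this interval:
$\lambda^i_j\mapsto L_j+R_j-\lambda^i_j$. The involution $t_i$ toggles every
entry of $\lambda^i$, and on integer patterns it is the Bender--Knuth
involution~\cite{KB}. For the rectangular shape $(m^k)$, the entries that are
not forced form an order-preserving map from $[k]\times[n-k]$ to $[0,m]$. The
rows of the pattern are then the \emph{files} of this poset, and $t_i$ is the
file-toggle of~\cite{EP}.

Our basic tool is the following well-known fact. It is the piecewise-linear
form of the lemma on quotient sequences in section~6 of~\cite{EP}.

\begin{lemma}
\label{lem:swap}
The map $t_i$ exchanges $\mu_i$ and $\mu_{i+1}$ and fixes the rest of the
content.
\end{lemma}

\begin{proof}
We have $R_1=\lambda^{i+1}_1$ and
$L_j+R_{j+1}=\lambda^{i+1}_{j+1}+\lambda^{i-1}_j$. So the new $i$th row has
sum $|\lambda^{i+1}|+|\lambda^{i-1}|-|\lambda^i|$.
\end{proof}

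Thus each wire of a word carries its share of the content along with it.

Our running example has $n=4$ and shape $(m,m)$. Here $\lambda^1=(x)$,
$\lambda^2=(z_+,z_-)$ and $\lambda^3=(m,y)$, so a pattern is an array
\[
\begin{array}{ccc}
 & z_+ & \\ x & & y \\ & z_- &
\end{array}
\qquad\text{with}\qquad 0\le z_-\le x,y\le z_+\le m
\]
on the poset $[2]\times[2]$. The file-toggles are
\begin{equation}
\label{eq:square}
\begin{aligned}
t_1&:\ x\mapsto z_++z_--x, \qquad t_3:\ y\mapsto z_++z_--y,\\
t_2&:\ z_-\mapsto\min(x,y)-z_-,\quad z_+\mapsto m+\max(x,y)-z_+.
\end{aligned}
\end{equation}
When $m=2$ there are two tableaux of content $(1,1,1,1)$, given by $x=y=1$ and
$(z_+,z_-)=(2,0)$ or $(1,1)$. They are fixed by $t_1$ and $t_3$ and exchanged
by $t_2$. Hence $w^\circ=121321$ fixes them, while $123212$ exchanges them.

\section{File-toggling and subnetworks}
\label{sec:delete}

Fix $m>0$ and consider patterns whose entries are at most $m$. Call the letter
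$h$ \emph{empty} if $\mu_h=0$, \emph{full} if $\mu_h=m$, and \emph{inert} in
either case. In the two expressions
\[
\mu_h=\sum_{j\ge1}(\lambda^h_j-\lambda^{h-1}_j)
=\lambda^h_1-\sum_{j\ge1}(\lambda^{h-1}_j-\lambda^h_{j+1}),
\]
every term in parentheses is nonnegative. So $h$ is empty exactly when
$\lambda^h=\lambda^{h-1}$, and full exactly when
$\lambda^h=(m,\lambda^{h-1}_1,\lambda^{h-1}_2,\dots)$. In the second case all
later rows also begin with $m$.

If $h$ is inert in $T$, we form $\del_hT$ by removing the row $\lambda^h$ and,
if $h$ is full, also removing the first entry of each later row. This is a
pattern on $n-1$ letters, whose content is that of $T$ with $\mu_h$ omitted.
The operation can be reversed: an empty or full letter can be inserted at any
position in any pattern with entries at most $m$. Inserting an empty letter
preserves the shape, and inserting a full letter adds a first part $m$ to it.

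\begin{lemma}
\label{lem:delete}
Let $h$ be inert in $T$, and let $h'$ be the image of $h$ under the
transposition of $i$ and $i+1$. Then $h'$ is inert in $t_iT$, and
\[
\del_{h'}(t_iT)=
\begin{cases}
t_i\,\del_hT & \text{if } h>i+1,\\
\del_hT & \text{if } h\in\{i,i+1\},\\
t_{i-1}\,\del_hT & \text{if } h<i.
\end{cases}
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:swap}, $h'$ is inert in $t_iT$, and of the same kind as $h$.
The map $t_i$ changes only $\lambda^i$, and reads only
$\lambda^{i-1},\lambda^i,\lambda^{i+1}$.

If $h>i+1$, the deletion does not touch these three rows.

If $h<i$, they become the rows numbered $i-2,i-1,i$, after losing a common
first entry $m$ when $h$ is full. By (\ref{eq:LR}), $t_i$ fixes such an entry
and acts on the remaining entries as if it were absent.

Finally, deleting an inert letter at either of the positions $i$ and $i+1$
produces the list
$\lambda^0,\dots,\lambda^{i-1},\lambda^{i+1},\dots,\lambda^n$, with the first
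entries of $\lambda^{i+1},\dots,\lambda^n$ removed if the letter is full. This
list does not involve $\lambda^i$, so it is the same for $T$ and $t_iT$.
\end{proof}

The three cases describe exactly what happens to the symbol $i$ when the wire
in position $h$ is erased. Applying the lemma along a word, and erasing one
wire at a time, we obtain:

\begin{corollary}
\label{cor:restrict}
Let $A\subseteq[n]$. Suppose that all letters outside $A$ are inert in $T$,
and let $T'$ be the result of deleting them. If $u$ and $v$ are words with the
same permutation and $t_uT=t_vT$, then $t_{u|_A}T'=t_{v|_A}T'$.
\end{corollary}

\section{Three wires}
\label{sec:three}

The commutation class of a reduced word can be recovered from its three-wire
subnetworks. This belongs to the theory of higher Bruhat orders of Manin and
Schechtman~\cite{MS} and Ziegler~\cite{Ziegler}; we include a short proof.

\begin{lemma}
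\label{lem:triples}
Let $u$ and $v$ be reduced words with the same permutation. If $u|_A=v|_A$
whenever $|A|=3$, then $u$ and $v$ lie in the same commutation class.
\end{lemma}

\begin{proof}
We use induction on the length. Let $u$ begin with $i$. For every other wire
$c$, the wires $i$ and $i+1$ are the first to cross in $u|_{\{i,i+1,c\}}$,
and hence in $v|_{\{i,i+1,c\}}$. So in $v$ neither of these two wires crosses
anything before they cross each other. The symbols of $v$ that precede their
crossing therefore avoid $i-1$, $i$ and $i+1$, and we can commute the crossing
to the front. Removing the initial $i$ from both words preserves the
hypotheses.
\end{proof}

Now take $n=3$. There are two tableaux of shape $(2,1)$ and content $(1,1,1)$,
with $\lambda^2=(2)$ or $(1,1)$. They are fixed by $t_1$ and exchanged by
$t_2$, so $t_{121}$ and $t_{212}$ disagree on them.

\begin{theorem}
\label{thm:all}
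For reduced words $u$ and $v$, the following are equivalent:
\begin{enumerate}
\item[(a)] $u$ and $v$ lie in the same commutation class;
\item[(b)] $t_u=t_v$ in $\BK_n$;
\item[(c)] $t_u$ and $t_v$ agree on all tableaux of shape $(2,1)$.
\end{enumerate}
In particular, (C1) holds for every $n$.
\end{theorem}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c). Assume (c). For any letters
$a\ne b$ there is a tableau of shape $(2,1)$ with two $a$'s and one $b$. So by
Lemma~\ref{lem:swap}, $u$ and $v$ have the same permutation.

Let $|A|=3$. Then $u|_A$ and $v|_A$ are reduced words for the same element of
$S_3$. If they differ, they are $121$ and $212$, and they disagree on a tableau
$T'$ of shape $(2,1)$. Inserting empty letters into $T'$ at the positions
outside $A$ gives a tableau of the same shape, on which $t_u$ and $t_v$
disagree by Corollary~\ref{cor:restrict}. So $u|_A=v|_A$, and
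Lemma~\ref{lem:triples} gives (a).
\end{proof}

\section{Four wires}
\label{sec:four}

On rectangles $t_{121}$ and $t_{212}$ agree when $n=3$, so we need a fourth
wire. We return to the running example.

\begin{lemma}
\label{lem:parity}
Let $n=4$ and $m\ge2$, and let $u$ and $v$ be words with the same permutation.
Then $t_u$ and $t_v$ agree on all tableaux of shape $(m,m)$ if and only if the
numbers of $2$'s in $u$ and $v$ have the same parity.
\end{lemma}

\begin{proof}
The content determines $x$, $y$ and $z_++z_-$. So the real patterns of a given
content form a segment, possibly a single point, parametrized by $z_-$. By
Lemma~\ref{lem:swap}, each $t_i$ maps such a segment onto another. By
(\ref{eq:square}), $t_1$ and $t_3$ preserve $z_-$, while $t_2$ acts by
$z_-\mapsto\text{const}-z_-$.

Hence $t_u$ and $t_v$ map each segment isometrically onto the same segment,
and the parity of the number of $2$'s determines the direction. If the
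parities agree, so do the maps. If not, the maps differ at the endpoints of
every segment of positive length. The content $(1,1,m-1,m-1)$ gives $x=y=1$,
$z_+=2-z_-$ and $0\le z_-\le1$, and both endpoints are tableaux.
\end{proof}

Let $w$ be a reduced word for $w_0$. For wires $a<b<c$, put $s(abc)=+$ if
$w|_{\{a,b,c\}}=121$ and $s(abc)=-$ if it is $212$. Thus $s(abc)=+$ means that
$a$ and $b$ are the first of the three to cross. All signs of $w^\circ$ are
$+$. For $n=4$ the sixteen reduced words for $w_0$ fall into eight commutation
classes, with the following representatives.
\[
\begin{array}{c|cccc|c}
\text{word} & s(123)&s(124)&s(134)&s(234) & \text{number of $2$'s}\\ \hline
121321 & +&+&+&+ & 2\\
132132 & +&+&-&- & 2\\
213213 & -&-&+&+ & 2\\
323123 & -&-&-&- & 2\\ \hline
123212 & +&+&+&- & 3\\
321232 & +&-&-&- & 3\\
212321 & -&+&+&+ & 3\\
232123 & -&-&-&+ & 3
\end{array}
\]
The last four classes consist of one word each, and these are the words of $X$.

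\begin{theorem}
\label{thm:rect}
Let $n\ge4$, and fix $k$ and $m$ with $2\le k\le n-2$ and $m\ge2$. For a
reduced word $w$ for $w_0$, the following are equivalent:
\begin{enumerate}
\item[(a)] $w$ is adapted;
\item[(b)] $w$ is an evacuation word for all rectangles;
\item[(c)] $w$ is an evacuation word for the one rectangle $(m^k)$;
\item[(d)] $w$ is $X$-avoiding.
\end{enumerate}
\end{theorem}

\begin{proof}
That (a) implies (b) is Theorem~1.1 of~\cite{FPR}, and (b) trivially
implies (c).

Assume (c), and suppose that $w|_A\in X$ for some four-element set $A$. Then
$w|_A$ has three $2$'s. The word $w^\circ|_A$ has all signs $+$, so it has
two. By Lemma~\ref{lem:parity} these words disagree on a tableau $T'$ of shape
$(m,m)$. Insert $k-2$ full letters and $n-k-2$ empty letters into $T'$, at the
positions outside $A$. The result $T$ has shape $(m^k)$, and $t_wT\ne qT$ by
Corollary~\ref{cor:restrict}. This contradiction proves (d).

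Assume (d). The upper half of the table shows that
\[
s(abc)=s(abd)\quad\text{and}\quad s(acd)=s(bcd)
\qquad\text{whenever } a<b<c<d.
\]
So the sign of a triple is unchanged when we alter its largest wire, or its
smallest. It is therefore a function of the middle wire, which lies in
$\{2,\dots,n-1\}$. By Lemma~\ref{lem:triples}, at most $2^{n-2}$ commutation
classes contain an $X$-avoiding word. We have already seen that (a) implies
(d), so by (A1) the adapted words supply $2^{n-2}$ such classes. There are no
others, and (a) follows.
\end{proof}

For $n=3$ both reduced words for $w_0$ are adapted, so (C2) holds for every
$n$. The range of $k$ and $m$ in the theorem cannot be enlarged. For any other
rectangle a tableau is determined by its content, and then every reduced word
for $w_0$ is an evacuation word.

\section{Five wires and the affine symmetric group}
\label{sec:five}

We turn to (C3). Products in this section are compositions of maps. Put
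\[
q_{[1,j]}=t_1(t_2t_1)\cdots(t_{j-1}\cdots t_1),\qquad
q_{[i,j]}=q_{[1,j]}\,q_{[1,j-i+1]}\,q_{[1,j]}\quad(i<j),
\]
so that $q=q_{[1,n]}$. Chmutov, Glick and Pylyavskyy~\cite{CGP} proved that
these elements of $\BK_n$ satisfy the \emph{cactus relations}: they are
involutions, they commute when their intervals are disjoint, and
\[
q_{[i,j]}\,q_{[k,l]}\,q_{[i,j]}=q_{[i+j-l,\,i+j-k]}\qquad(i\le k<l\le j).
\]
Kirillov and Berenstein~\cite{KB} proved that $(t_1t_2)^6=1$.

Let $H_n$ be the abstract group generated by involutions $t_1,\dots,t_{n-1}$,
subject to $t_it_j=t_jt_i$ for $|i-j|>1$, the cactus relations, the relation
$(t_1t_2)^6=1$, and the reversal relations. The reversal relations hold on
rectangles~\cite[Theorem~1.5]{FPR}, so there are surjections
\begin{equation}
\label{eq:onto}
H_n\longrightarrow
\BK_n/\langle\!\langle\, qt_iqt_{n-i}\,\rangle\!\rangle
\longrightarrow\BKR_n.
\end{equation}
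The reversal relations also imply that promotion,
$p=t_{n-1}\cdots t_1=q_{[1,n-1]}\,q$, satisfies $p^n=1$ in $H_n$
\cite[section~1.4]{FPR}.

We will show that the composite map in (\ref{eq:onto}) is injective for
$n\le5$. When $n=5$, the only information we need about tableaux comes from
the following piecewise-linear computation.

\begin{lemma}
\label{lem:drift}
The element $t_3t_2$ has infinite order in $\BKR_5$.
\end{lemma}

\begin{proof}
Fix a large integer $r$. Every tableau of shape $(5r-1,5r-1)$ and content
$(2r-1,2r,2r,2r,2r-1)$ has the form $T(x,y)$, with rows
\[
\begin{aligned}
\lambda^1&=(2r-1), & \lambda^2&=(3r-x,\ r-1+x),\\
\lambda^3&=(4r-y,\ 2r-1+y), & \lambda^4&=(5r-1,\ 3r).
\end{aligned}
\]
These rows do form a pattern if $x,y\ge0$ and $x+y\le r$. By
Lemma~\ref{lem:swap}, $t_2$ and $t_3$ preserve the content. Toggling the
second entries of $\lambda^2$ and $\lambda^3$ gives
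\[
t_2:\ x\mapsto1+\min(y,0)-x,\qquad t_3:\ y\mapsto1+\min(x,0)-y.
\]
Hence $(t_3t_2)^j\,T(x_0,x_1)=T(x_{2j},x_{2j+1})$, where
$x_{i+1}=1+\min(x_i,0)-x_{i-1}$.\footnote{Without the constant $1$, this is
the tropical form of Lyness's recurrence of period five. The constant turns
that periodicity into a slow drift.} If $x_0=x\ge1$ and $x_1=y\ge2$, then
\[
x_2,\ \dots,\ x_6\ =\ 1-x,\quad 2-x-y,\quad 2-y,\quad x+1,\quad y-1.
\]
Using this twice, we get $(t_3t_2)^5\,T(x,y)=T(x+2,y-2)$ for $x\ge1$ and
$y\ge3$. The orbit of $T(1,r-1)$ thus contains $T(1+2j,r-1-2j)$ for
$0\le2j\le r-2$. Since $r$ is arbitrary, the order is infinite.
\end{proof}

Let $\widetilde S_5$ be the affine symmetric group. Its Coxeter generators are
indexed by $\mathbb Z/5$, and its Coxeter diagram is a pentagon. Let $D$ be
the group of the ten symmetries of that pentagon.

\begin{theorem}
\label{thm:groups}
For $3\le n\le5$ both maps in (\ref{eq:onto}) are isomorphisms, so (C3) holds.
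Moreover
\[
\BKR_3\cong S_3,\qquad
\BKR_4\cong S_4\times\mathbb Z/2,\qquad
\BKR_5\cong\widetilde S_5\rtimes D.
\]
\end{theorem}

\begin{proof}
In $H_n$, put $s_i=q_{[i,i+1]}$. Then $s_1=t_1$ and $s_2=t_1t_2t_1t_2t_1$, so
$(s_1s_2)^3=(t_2t_1)^6=1$. The cactus relations give $s_is_j=s_js_i$ for
$|i-j|>1$, as well as
\begin{equation}
\label{eq:conj}
qs_iq=s_{n-i}\quad(1\le i\le n-1),\qquad
ps_ip^{-1}=s_{i-1}\quad(2\le i\le n-1).
\end{equation}
Note also that $\BKR_n$ maps onto $S_n$, by Lemma~\ref{lem:swap}.

For $n=3$, the relation $qt_1q=t_2$ says that $(t_1t_2)^3=1$. Hence $H_3$ is a
quotient of $S_3$, and we are done.

For $n=4$, let $\gamma=(t_1t_2)^3$. Then $\gamma^2=1$, $\gamma$ commutes with
$t_1$ and $t_2$, and $s_2=\gamma t_2$. Since $q$ commutes with both $s_2$ and
$t_2$, it commutes with $\gamma$. So $\gamma$ commutes with $t_3=qt_1q=s_3$,
and is central. The $s_i$ satisfy the Coxeter relations of $S_4$, and together
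with $\gamma$ they generate $H_4$. Thus $H_4$ is a quotient of
$S_4\times\mathbb Z/2$. In $\BKR_4$ the element $\gamma$ has trivial
permutation, but it is not the identity, by Lemma~\ref{lem:parity}. So
$|\BKR_4|\ge48$, and we are done.

For $n=5$, put $s_0=ps_1p^{-1}$.\footnote{Adjoining an affine generator by
conjugating with promotion is a standard device in the theory of affine
crystals; see Shimozono~\cite{Shimozono}.} We have $p^5=1$, and $qpq=p^{-1}$
because $pq$ is an involution. It follows that both formulas in
(\ref{eq:conj}) hold for all $i\in\mathbb Z/5$. Conjugating $(s_1s_2)^3=1$ and
$s_1s_3=s_3s_1$ by powers of $p$ yields the Coxeter relations of
$\widetilde S_5$. So there is a homomorphism from
$E=\widetilde S_5\rtimes D$ to $H_5$ whose image is generated by the $s_i$,
$p$ and $q$. This image contains
\[
t_1=s_1,\qquad t_4=qt_1q,\qquad t_3t_2=t_4\,p\,t_1,\qquad
t_1t_2t_1(t_3t_2)t_1=pq.
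\]
It therefore contains $t_2$ and $t_3$, and is all of $H_5$.

It remains to show that the kernel $K$ of $E\to\BKR_5$ is trivial. The group
$E$ acts faithfully on $\mathbb R^4$ as the group of isometries of the alcove
tiling of type $\widetilde A_4$. Its translations form a lattice of rank $4$
and of finite index in $E$. Suppose that $1\ne g\in K$. Either $g$ is a
translation, or its commutator with a suitable translation is a nontrivial
translation. So $K$ contains a nontrivial translation. Since $K$ is normal and
$S_5$ acts irreducibly on $\mathbb R^4$, $K$ contains a lattice of rank $4$.
Then $E/K\cong\BKR_5$ is finite, contrary to Lemma~\ref{lem:drift}.
\end{proof}

The argument depends on the fact that $H_5$ has no infinite proper quotient.
We have no substitute for this when $n\ge6$.

\section{Counting evacuation words}
\label{sec:count}

Let $a_n$ be the number of adapted reduced words for $w_0\in S_n$. By
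Theorem~\ref{thm:rect}, it also counts the evacuation words for rectangles and
the $X$-avoiding words. For $0\le j\le n-2$ and $J\subseteq\{0,\dots,n-2\}$,
put
\[
\xi_j=\exp\Bigl(\pi\ii\,\frac{2j-n+2}{2n-2}\Bigr),\qquad
z_J=\frac12\Bigl(\sum_{j\notin J}\xi_j-\sum_{j\in J}\xi_j\Bigr),
\]
and let $\|J\|$ denote the sum of the elements of $J$.

\begin{theorem}
\label{thm:count}
For $n\ge3$,
\[
a_n=2^{n/2}\sum_{|J|\ \mathrm{even}}(-1)^{\|J\|+(n-1)|J|/2}\;z_J^{\,N}.
\]
\end{theorem}

For example, the nonzero terms for $n=4$ are three copies of $4$, giving $12$.
For $n=6$, with $\varphi$ the golden ratio, the formula gives
$40(\varphi^{15}-\varphi^{-15}-1)=54520$. The proof writes $a_n$ as a trace
and evaluates it by the free-fermion method of Lieb, Schultz and
Mattis~\cite{LSM}.

\begin{proof}
\emph{A trace.} Consider a sequence of $N$ flips leading from $\Omega$ to
$\Omega^*$. Flips at two adjacent vertices must alternate, in an order
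prescribed by $\Omega$. The difference between their numbers is thus
determined by $\Omega$ and $\Omega^*$. As the total is $N$, the number of
flips at each vertex is determined, and hence so is the subword on each pair
of symbols $\{j,j+1\}$. All such sequences therefore lie in one commutation
class. By (A1) and (A2), they are exactly the reduced words for $w_0$ adapted
to $\Omega$.

On the vector space with the orientations as basis, let $F_j$ flip $j$ if $j$
is a source and give $0$ otherwise. Let $F=F_1+\dots+F_{n-1}$, and let
$\sigma$ send $\Omega$ to $\Omega^*$. Then $\sigma F_j\sigma=F_{n-j}$, and we
have shown that
\begin{equation}
\label{eq:trace}
a_n=\operatorname{tr}(\sigma F^N).
\end{equation}

\emph{Fermions.} Put $\ell=n-2$. Encode an orientation by the set of
$j\in[\ell]$ for which the edge between $j$ and $j+1$ points to $j$. Then
$F_1$ inserts $1$, the operator $F_j$ replaces $j-1$ by $j$ for
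$2\le j\le\ell$, and $F_{\ell+1}$ removes $\ell$. Adjoin $0$ to the set when
necessary to make its size even. This identifies our space with the even part
$\Lambda^+$ of the exterior algebra $\Lambda$ on $e_0,\dots,e_\ell$, with its
usual basis of increasing products.

Let $\psi_j^*$ be left multiplication by $e_j$, and $\psi_j$ the corresponding
contraction. Put $\alpha=\psi_0+\psi_0^*$ and $\beta=\psi_0-\psi_0^*$. On
$\Lambda^+$ we have
\[
F_1=\psi_1^*\beta,\qquad
F_j=\psi_j^*\psi_{j-1}\quad(2\le j\le\ell),\qquad
F_{\ell+1}=\psi_\ell\,\alpha,
\]
and we use these formulas to extend the $F_j$ and $F$ to $\Lambda$.

The map $C=[F,\,\cdot\,]$ preserves the span $V$ of the $\psi_j$ and
$\psi_j^*$. It acts by
\[
\begin{aligned}
\beta&\mapsto-2\psi_1^*, & \psi_j^*&\mapsto\psi_{j+1}^*\ \ (1\le j<\ell), &
\psi_\ell^*&\mapsto-\alpha,\\
\alpha&\mapsto2\psi_\ell, & \psi_j&\mapsto-\psi_{j-1}\ \ (1<j\le\ell), &
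\psi_1&\mapsto-\beta.
\end{aligned}
\]
This is a single weighted cycle of length $2\ell+2$, and the product of the
weights is $4(-1)^\ell$. So the eigenvalues of $C$ are the distinct numbers
$\pm\theta_j$, where $\theta_j=2^{1/(n-1)}\xi_j$. Note that
$\operatorname{Re}\theta_j>0$.

Since $C$ is skew with respect to the anticommutator on $V$, we can choose
eigenvectors $\chi_j^\pm$ for $\pm\theta_j$ such that
$\chi_j^+\chi_j^-+\chi_j^-\chi_j^+=1$ and all other anticommutators vanish.
Then
\[
F=\sum_j\theta_j\bigl(\chi_j^+\chi_j^--\tfrac12\bigr),
\]
because the difference of the two sides commutes with $V$, hence is a scalar,
and has trace zero. Let $v_\emptyset\ne0$ be annihilated by all the
$\chi_j^+$, and put $v_J=\bigl(\prod_{j\in J}\chi_j^-\bigr)v_\emptyset$. The
$v_J$ form a basis of $\Lambda$, and
\[
Fv_J=2^{1/(n-1)}z_J\,v_J.
\]

The matrix of $F$ on $\Lambda^+$ is nonnegative, and its matrix on the odd
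part of $\Lambda$ differs from this only in signs. By the Perron--Frobenius
theorem, the spectral radius of $F$ on $\Lambda$ is therefore an eigenvalue
with a nonnegative eigenvector in $\Lambda^+$. That eigenvalue has the largest
possible real part, which happens only for $J=\emptyset$. So we may take
$v_\emptyset$ to be a nonnegative vector in $\Lambda^+$. It follows that
$\sigma v_\emptyset=v_\emptyset$, and that the $v_J$ with $|J|$ even form a
basis of $\Lambda^+$.

\emph{The mirror symmetry.} Let $h=\frac{\ii}{2}C^{\ell+1}$. Going halfway
around the cycle, we find that for $1\le j\le\ell$
\begin{equation}
\label{eq:half}
\begin{aligned}
h\beta&=\ii\,\alpha, & h\psi_j^*&=\ii(-1)^j\,\psi_{\ell+1-j},\\
h\alpha&=\ii(-1)^\ell\beta, & h\psi_j&=-\ii(-1)^j\,\psi^*_{\ell+1-j}.
\end{aligned}
\end{equation}
The eigenvalue of $h$ on $\chi_j^-$ is
$\eta_j=\ii(-\xi_j)^{\ell+1}=(-1)^{j+\ell+1}\,\ii^{1-\ell}$, and its
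eigenvalue on $\chi_j^+$ is $\eta_j^{-1}$. Define an operator $\Sigma$ by
$\Sigma v_J=\bigl(\prod_{j\in J}\eta_j\bigr)v_J$. Then
$\Sigma\chi\Sigma^{-1}=h\chi$ for every $\chi\in V$, so (\ref{eq:half}) gives
$\Sigma F_j\Sigma^{-1}=F_{n-j}$.

Consequently $\sigma\Sigma$ commutes with every $F_j$ on $\Lambda^+$. The
common kernel of $F_2,\dots,F_{\ell+1}$ there is spanned by the basis vector
of the empty set, and every basis vector can be reached from that one by
flips. Hence $\sigma\Sigma$ is a scalar. It fixes $v_\emptyset$, so
$\sigma=\Sigma$ on $\Lambda^+$. For $|J|$ even, this says that
\[
\sigma v_J=(-1)^{\|J\|+(n-1)|J|/2}\,v_J.
\]
Substituting into (\ref{eq:trace}) and using $2^{N/(n-1)}=2^{n/2}$ completes
the proof.
\end{proof}

\end{document}
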